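\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{op}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tone}{\mathrm T^1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathcal{SU}}

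\title{Deformations of Group-Based Phylogenetic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the binary symmetric model, the varieties of all trivalent trees with $m$ leaves lie on one irreducible component of the Hilbert scheme. We prove that every other group-based model behaves in the opposite way. For any finite abelian group $G$ with $|G|\ge 3$, the varieties of two trivalent trees lie on a common irreducible component if and only if the trees are isomorphic. For $|G|\ge 5$ the variety of every tree is rigid. For the Kimura-3 model we determine all small deformations. They are unobstructed, and they are assembled from deformations of the three-leaf variety, whose general deformation is the moduli space of rank two vector bundles with trivial determinant on a curve of genus four.
\end{abstract}

\noindent\textbf{Key words.} Group-based phylogenetic models, Hilbert scheme, Toric varieties, Moduli of vector bundles

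\smallskip
\noindent\textbf{AMS subject classifications.} 14M25, 14C05, 14H60, 52B20

\section{Introduction}
\label{sec:intro}
A Markov model on a phylogenetic tree predicts how often each pattern of states will be seen at the leaves. These predictions are polynomial in the transition probabilities, so they sweep out an algebraic variety. The equations of this variety are the phylogenetic invariants of the tree. For a \emph{group-based model}, where the states form a finite abelian group $G$, a Fourier transform makes the variety toric \cite{evans,toricideal}. The group $\bZ_2$ gives the binary symmetric model, and $\bZ_2\times\bZ_2$ gives the Kimura-3 model of DNA evolution.

One would like to know how the varieties of different trees are related. The binary symmetric case is well understood. Buczy\'nska and Wi\'sniewski showed that a nearest neighbor interchange is realized by a flat family, so the Hilbert polynomial of a trivalent tree depends only on its number of leaves \cite{binary}. Sturmfels and Xu proved that all of these varieties lie on a single irreducible component of the Hilbert scheme \cite{sturmfelsxu}. Buczy\'nska extended the model to graphs \cite{graphs}, and Manon obtained the resulting rings as degenerations of algebras of conformal blocks \cite{manon1,manon2}.

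Much less is known for other groups. Kubjas found by computer that the two trivalent trees with six leaves have different Hilbert polynomials under the Kimura-3 model \cite{hilbert}. Donten-Bury and Micha{\l}ek made similar computations for several other small groups \cite{dbm}, and Kubjas and Manon compared the models of cyclic groups with conformal blocks for $\mathrm{SL}_n$ \cite{kubjasmanon}. After determining the facets of the Kimura-3 polytope, Mauhar, Rusinko and Vernon asked what relationship survives between Kimura-3 varieties whose trees differ by a nearest neighbor interchange \cite[Open Problem 2]{mrv}.

In this article we decide, for every group and every pair of trivalent trees, whether the two varieties lie on a common irreducible component of the Hilbert scheme. If $|G|\ge3$, they do so only when the trees are isomorphic (Theorem~\ref{thm:main}). The reason is that the quadratic invariants cannot be deformed, and they determine the tree. If $|G|\ge 5$, then the variety of any tree, trivalent or not, has no small deformations apart from changes of coordinates (Theorem~\ref{thm:rigid}).

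Kimura-3 varieties do deform. The variety of the three-leaf tree is a smooth point of the Hilbert scheme, and its general deformation is the moduli space $\SU_C(2)\subset\bP^{15}$ of semistable rank two bundles with trivial determinant on a curve $C$ of genus four (Theorem~\ref{thm:tripod}). For every tree, all small deformations are glued from three-leaf deformations (Theorem~\ref{thm:kimura}). A relationship between different trees also survives. If the inequalities attached to the inner edges are dropped from the Kimura-3 polytope of a trivalent tree with $m$ leaves, the resulting birational model is a degeneration of $\SU_C(2)$ in genus $2m-2$, whatever the shape of the tree (Corollary~\ref{cor:nni}).

\subsection*{Outline of Article}
In \S\ref{sec:background} we define the varieties and describe their first-order deformations by functions on flows. In \S\ref{sec:first} we show that these deformations are concentrated at trivalent nodes next to leaves, and we deduce rigidity. In \S\ref{sec:main} we pass to deformations of all orders and prove the main theorem. The Kimura-3 model is treated in \S\ref{sec:kimura}. We finish with the questions that our results leave open.

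\section{Varieties for Group-Based Models}
\label{sec:background}
We work over $\bC$. Throughout, $G$ is a finite abelian group of order $q\ge3$, and $T$ is a tree with edge set $E$, with $m\ge3$ leaves and no vertex of degree two. A vertex which is not a leaf is a \emph{node}. An edge is \emph{inner} if it joins two nodes and \emph{pendant} otherwise. The tree with three leaves is the \emph{tripod}. Isomorphisms of trees need not respect any labeling of the leaves.

\subsection{Flows and Relations}
Orient the edges of $T$. A \emph{flow} is a labeling $f:E\to G$ whose incoming and outgoing labels have the same sum at each node. The flows form a group $\cF$ of order $q^{m-1}$. Reversing an edge only negates its labels, so we may change the orientation whenever it is convenient.

A \emph{mark} is a pair $\alpha=(e,a)\in E\times G$. A flow $f$ \emph{carries} $\alpha$ if $f(e)=a$, and otherwise it \emph{avoids} $\alpha$. We write $\cF_\alpha$ for the set of flows that avoid $\alpha$, and $[f]\in\bZ^{E\times G}$ for the indicator vector of the marks carried by $f$. Let $Q$ be the monoid and $M$ the lattice generated by the vectors $[f]$.

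\begin{definition}[See \cite{toricideal}]
Let $S=\bC[x_f:f\in\cF]$, and let $I$ be the kernel of the map $S\to\bC[M]$ given by $x_f\mapsto z^{[f]}$. The \emph{phylogenetic variety} is $X_T=\Proj (S/I)\subseteq\bP^{q^{m-1}-1}$.
\end{definition}

For $y\in M$, the integer $\sum_{a}y_{e,a}$ is independent of $e$ and is called the \emph{degree} of $y$. Moreover,
\begin{equation}
\label{eq:lattice}
e\longmapsto\sum_{a\in G}y_{e,a}\,a\quad\text{is a flow.}
\end{equation}
It follows that every nonnegative element of $M$ of degree one has the form $[f]$.

The \emph{state} of a flow at a node $v$ is its restriction to the edges at $v$. An edge $e$ divides $T$ into two subtrees which have only $e$ in common. We call them the \emph{sides} of $e$. As seen from a node $v$ on $e$, the \emph{near side} is the one containing the other edges at $v$, and the other is the \emph{far side}. The far side of a pendant edge is the edge itself. A \emph{half-flow} is the restriction of a flow to a side. Half-flows $u$ and $b$ on opposite sides with the same label on $e$ combine to a flow $(u,b)$.

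\begin{lemma}
\label{lem:extend}
Fix the label on one edge, or the state at one node. Among the flows with these labels, the label on any other edge is equidistributed in $G$. Consequently, if the fixed labels avoid two given marks, then they extend to a flow which avoids both.
\end{lemma}
\begin{proof}
Nodes have degree at least three, so any other edge lies on a path between two leaves which uses none of the fixed edges. Adding flows supported on this path proves the first claim. The two marks therefore exclude at most a fraction $2/q<1$ of the extensions.
\end{proof}

A \emph{relation} of \emph{multidegree} $y$ is an equality $y=[f_1]+\dots+[f_k]=[f'_1]+\dots+[f'_k]$. The corresponding binomials span $I$. A function $c:\cF\to\bC$ \emph{respects} the relation if $\sum c(f_i)=\sum c(f_i')$. Let $p_\alpha(f)=[f]_\alpha$, and let $\cL$ be the span of the functions $p_\alpha$. By linear algebra, $c$ respects all relations among the flows in a subset of $\cF$ if and only if it agrees on that subset with an element of $\cL$.

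The simplest relations are the \emph{swaps} across an edge,
\[[u,b]+[u',b']=[u,b']+[u',b].\]
We also need a family of cubic relations.

\begin{lemma}
\label{lem:cubic}
Let $v$ be a node on an edge $e$, and let $u,u'$ be half-flows on the near side with $u(e)=u'(e)=a$. There are half-flows $u_1,u_2,u_1',u_2'$ on that side, with $u_i(e)=u_i'(e)\ne a$, such that
\begin{equation}
\label{eq:cubic}
[u,b]+[u_1,b_1]+[u_2,b_2]=[u',b]+[u'_1,b_1]+[u'_2,b_2]
\end{equation}
for all half-flows $b,b_1,b_2$ on the far side with the appropriate labels on $e$.
\end{lemma}
\begin{proof}
Orient $e$ away from $v$ and the other edges at $v$ toward it. Divide the other branches at $v$ into two nonempty groups. A half-flow is then a pair $\langle r,s\rangle$ of labelings of the two groups. Its label on $e$ is $|r|+|s|$, where $|r|$ and $|s|$ are the total labels entering $v$. Each of these totals can be any element of $G$.

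Write $u=\langle r,s\rangle$ and $u'=\langle r',s'\rangle$, and put $\delta=|r'|-|r|=|s|-|s'|$. Since $q\ge3$, there is an $h\notin\{a,a-\delta\}$. Choose $r''$ and $s''$ with $|r''|+|s'|=|r|+|s''|=h$. Then $u_1=\langle r'',s'\rangle$ and $u_1'=\langle r,s''\rangle$ have label $h$, while $u_2=\langle r',s''\rangle$ and $u_2'=\langle r'',s\rangle$ have label $h+\delta$. Both sides of \eqref{eq:cubic} use each of $r,r',r'',s,s',s''$ once.
\end{proof}

The last assertion of Lemma~\ref{lem:extend} and Lemma~\ref{lem:cubic} both fail for $\bZ_2$. This is why the binary symmetric model is exceptional.

\subsection{Tangent Vectors to the Hilbert Scheme}
Let $\cH$ be the Hilbert scheme of $\bP^{q^{m-1}-1}$, and let $\GL$ be the group of linear changes of coordinates. The ring $R=\bigoplus_k H^0(X_T,\cO(k))$ lies between $\bC[Q]$ and its normalization. It is therefore spanned by the monomials $z^y$ with $y$ in a monoid $Q'$ satisfying
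\[Q\subseteq Q'\subseteq M\cap\bR_{\ge0}Q.\]
In particular the elements of $Q'$ are nonnegative. We do not assume that $X_T$ is normal.

The tangent space to $\cH$ at $X_T$ is the space $\Hom_S(I,R)_0$ of homomorphisms of degree zero. Call a homomorphism \emph{trivial} if it is induced by a derivation in the Lie algebra of $\GL$. The quotient by the trivial homomorphisms is denoted $\Tone(X_T)$. It is the direct sum of weight spaces $\Tone_w$, where $w$ runs over the elements of $M$ of degree zero.

The following description is a version of Altmann's method for affine toric varieties \cite{altmann}; see \cite{egertsuss} for the non-normal affine case. We need it both for $I$ and for the ideal $J$ generated by the space $I_2$ of quadrics in $I$.

\begin{lemma}
\label{lem:functions}
Let $K$ be $I$ or $J$, and let $\varphi\in\Hom_S(K,R)_0$ have weight $w$. There is a function $c:\cF\to\bC$ such that
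\begin{equation}
\label{eq:phi}
\varphi\Big(\prod x_{f_i}-\prod x_{f_i'}\Big)=\Big(\sum c(f_i)-\sum c(f_i')\Big)z^{y+w}
\end{equation}
for every binomial in $K$ of multidegree $y$. The map $\varphi$ is trivial if and only if $c$ can be chosen with support in $\{f:[f]+w\ge0\}$.
\end{lemma}
\begin{proof}
Invert all the variables. Then $K$ becomes the ideal generated by the elements $x^\lambda-1$, for $\lambda$ in a sublattice of $\bZ^{\cF}$, and $\varphi$ extends to a map into $\bC[M]$. Each such $x^\lambda$ acts as the identity on $\bC[M]$. The formula $x^{\lambda+\mu}-1=x^\lambda(x^\mu-1)+(x^\lambda-1)$ then shows that $\lambda\mapsto z^{-w}\varphi(x^\lambda-1)\in\bC$ is additive. Any linear extension to $\bC^{\cF}$ gives $c$.

A linear derivation of weight $w$ sends $x_f$ to an arbitrary multiple of $x_{f'}$ if $[f]+w=[f']$, and to zero if there is no such $f'$. Such an $f'$ exists exactly when $[f]+w\ge0$.
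\end{proof}

We call $c$ \emph{admissible} for $w$ if it respects every relation whose multidegree $y$ has $y+w\notin Q'$. These are exactly the functions that arise for $K=I$, since for admissible $c$ the derivation $x_f\mapsto c(f)z^{[f]+w}$ maps $I$ into $R$. Two admissible functions give the same $\varphi$ if and only if they differ by an element of $\cL$.

\section{First-Order Deformations}
\label{sec:first}
Lemma~\ref{lem:functions} shows that $\Tone_0=0$. In this section we fix a weight $w\neq0$ and a function $c$ which is admissible for $w$. Let $N$ be the set of marks $\alpha$ with $w_\alpha<0$. As $w$ has degree zero, $N$ has a mark on every edge where $w$ is nonzero.

For $\alpha\in N$, a relation among flows in $\cF_\alpha$ has $(y+w)_\alpha<0$ and is therefore respected by $c$. Hence there are functions $\ell_\alpha\in\cL$ with
\begin{equation}
\label{eq:local}
c=\ell_\alpha\ \text{ on }\cF_\alpha\qquad(\alpha\in N).
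\end{equation}

\subsection{Reduction to Pendant Edges}

\begin{lemma}
\label{lem:double}
If $w_\alpha\le-2$ for some mark $\alpha$, then $\Tone_w=0$.
\end{lemma}
\begin{proof}
Let $\alpha=(e,a)$. After subtracting $\ell_\alpha$ we have $c=0$ on $\cF_\alpha$. The relation \eqref{eq:cubic} has $y_\alpha=1$, so $c$ respects it, and $c(u,b)=c(u',b)$. If $e$ is inner, the same holds with the two sides exchanged. Thus $c$ is constant on the flows carrying $\alpha$, and so it is a multiple of $p_\alpha$.
\end{proof}

\begin{lemma}
\label{lem:inner}
If $w$ is nonzero on an inner edge, then $\Tone_w=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:double} we may assume that all entries of $w$ are at least $-1$. Choose $\alpha=(e,a)\in N$ with $e$ inner, and arrange that $c=0$ on $\cF_\alpha$. Write the flows carrying $\alpha$ as pairs $(u,b)$ of half-flows on the sides $A$ and $B$ of $e$, and regard $c(u,b)$ as a matrix with rows $u$ and columns $b$. Let $N_A$ and $N_B$ be the sets of marks in $N$ lying on edges of $A$ and $B$ other than $e$.

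Suppose that $b$ avoids some $\beta\in N_B$. By Lemma~\ref{lem:extend} we can choose $b_1$ and $b_2$ in \eqref{eq:cubic} to avoid $\beta$ as well. Then $(y+w)_\beta<0$, so $c$ respects the relation. Hence the column $b$ is constant. Such a $b$ exists if $N_B\neq\emptyset$.

We claim that there is a constant column even if $N_B=\emptyset$. In this case $w$ vanishes on the edges of $B$ other than $e$. Choose a path in $B$ which starts with $e$ and ends at a leaf, orient it consistently, and take $b,b_1,b_2$ to be zero off this path. If $y+w$ were a positive combination of vectors $[f]$, then each of these flows would be zero on the edges of $B$ off the path, and so constant along the path. Then $y+w$ would have the same entries on $e$ as on the next edge of the path. Since this is true of $y$, the vector $w$ would vanish on $e$, which it does not. Therefore $y+w\notin Q'$, and the column $b$ is constant. The corresponding statements for rows follow by symmetry.

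If $N$ has a second mark $\beta$ on $e$, then the matrix is given by $\ell_\beta$, so it is the sum of a function of $u$ and a function of $b$. It has a constant row and a constant column, and hence it is constant. Thus $c$ is a multiple of $p_\alpha$.

Otherwise $w$ has exactly two nonzero entries on $e$, equal to $-1$ and $1$. By \eqref{eq:lattice}, $w$ is nonzero on another edge at each end of $e$, so $N_A$ and $N_B$ are both nonempty. The rows which avoid a mark of $N_A$ and the columns which avoid a mark of $N_B$ are constant, and since they cross they share one value. After we subtract a multiple of $p_\alpha$, the function $c$ is supported on flows which carry every mark of $N$. These satisfy $[f]+w\ge0$.
\end{proof}

\subsection{Flows Avoiding Two Marks}
The difference $\ell_\alpha-\ell_\beta$ vanishes on $\cF_\alpha\cap\cF_\beta$. We now determine the functions with this property. Call two distinct marks on pendant edges an \emph{exceptional pair} if either
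\begin{itemize}
\item $q=3$ and their edges, which may coincide, are attached to the same trivalent node, or
\item $q=4$ and they lie on the same edge, which is attached to a trivalent node.
\end{itemize}

\begin{lemma}
\label{lem:two}
Let $\alpha\ne\beta$ be marks on pendant edges, and let $\ell\in\cL$ vanish on $\cF_\alpha\cap\cF_\beta$. If the pair is not exceptional, then $\ell\in\bC p_\alpha+\bC p_\beta$. If it is exceptional at the node $v$, then $\ell$ depends only on the state at $v$.
\end{lemma}
\begin{proof}
Call a labeling \emph{allowed} if it avoids $\alpha$ and $\beta$, and let $G_e\subseteq G$ be the set of allowed labels on $e$. Write $\ell(f)=\sum_e\theta_e(f(e))$. For a node $v$ on $e$ and $g\in G_e$, let $\Theta_{v,e}(g)$ be the part of this sum contributed by an allowed half-flow on the far side with label $g$ on $e$. Such a half-flow exists by Lemma~\ref{lem:extend}. The value does not depend on it, because all such half-flows can be completed by one allowed half-flow on the near side, and $\ell$ vanishes on the results.

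The vanishing of $\ell$ also gives $\theta_e=\sum_{v}\Theta_{v,e}$ on $G_e$, where $v$ runs over the one or two nodes on $e$. Extend each $\Theta_{v,e}$ by zero. Modulo $p_\alpha$ and $p_\beta$ we then have
\[\ell\equiv\sum_v\ell^{v},\qquad\text{where }\ \ell^v(f)=\sum_{e\ni v}\Theta_{v,e}(f(e)).\]
By Lemma~\ref{lem:extend}, $\ell^v$ vanishes on every allowed state at $v$. If each $\Theta_{v,e}$ is constant on $G_e$, then $\ell^v\in\bC p_\alpha+\bC p_\beta$. It remains to prove this constancy at each node where the pair is not exceptional.

Orient the edges at $v$ toward $v$. Choose three of them, with allowed sets $G_1,G_2$ and $G_3=G$ and functions $\Theta_1,\Theta_2,\Theta_3$, and fix allowed labels on any others. Comparing two states with the same third label gives
\begin{equation}
\label{eq:difference}
\Theta_1(a+\delta)-\Theta_1(a)=\Theta_2(b+\delta)-\Theta_2(b)
\end{equation}
whenever $a,a+\delta\in G_1$ and $b,b+\delta\in G_2$.

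Suppose that $G_2=G$. Summing over $b$ shows that both sides of \eqref{eq:difference} are zero. Thus $\Theta_1$ is constant on $G_1$, and $\Theta_2$ and $\Theta_3$ are invariant under the subgroup generated by $G_1-G_1$. If $|G_1|>q/2$, this subgroup is $G$ and all three functions are constant. This covers every triple of edges with at most one of the two marks, and the case $q\ge5$ with both marks on one edge.

Suppose next that $G_1$ and $G_2$ each omit one label, and $q\ge4$. The common value $D(\delta)$ in \eqref{eq:difference} is defined for every $\delta$ and depends only on $\delta$. Given $\delta$ and $\delta'$, there is an $a$ with $a,\,a+\delta,\,a+\delta+\delta'\in G_1$. Hence $D:G\to\bC$ is additive, and so it is zero. Again all three functions are constant.

This settles trivalent nodes. If $v$ has degree at least four, then every edge at $v$ with at most one of the marks belongs to a triple with at most one of them. So all but at most one of the functions $\Theta_{v,e}$ are constant, and then the last is constant too.
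\end{proof}

\subsection{Localization and Rigidity}

\begin{proposition}
\label{prop:localize}
Suppose that $c$ represents a nonzero class in $\Tone_w$. Then $q\le4$, all entries of $w$ are at least $-1$, and $w$ is supported on the pendant edges at one trivalent node $v$. If $q=4$, then $w$ is supported on a single edge. There are marks $\alpha,\beta\in N$ with $\ell_\alpha-\ell_\beta\notin\bC p_\alpha+\bC p_\beta$. Finally, the class has a representative which depends only on the state at $v$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:double} and~\ref{lem:inner}, the entries of $w$ are at least $-1$ and all marks in $N$ are on pendant edges. Write $\alpha\sim\beta$ if $\ell_\alpha-\ell_\beta\in\bC p_\alpha+\bC p_\beta$. For distinct marks $\alpha,\beta,\gamma$, Lemma~\ref{lem:extend} gives a flow in $\cF_\alpha\cap\cF_\beta$ carrying $\gamma$. If $\alpha\sim\gamma\sim\beta$, then $\ell_\alpha-\ell_\beta$ is a combination of $p_\alpha,p_\beta,p_\gamma$, and evaluation at this flow shows that $p_\gamma$ does not occur. So $\sim$ is an equivalence relation.

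Assume that it has only one class, and fix $\alpha\in N$. Changing $\ell_\beta$ by a multiple of $p_\beta$ does not affect \eqref{eq:local}, so we may assume $\ell_\beta=\ell_\alpha+s_\beta p_\alpha$ for all $\beta\neq\alpha$. Evaluation at a flow in $\cF_\beta\cap\cF_\gamma$ carrying $\alpha$ gives $s_\beta=s_\gamma$. Hence a single element of $\cL$ agrees with $c$ on $\bigcup_{\beta\in N}\cF_\beta$. The remaining flows satisfy $[f]+w\ge0$, so the class of $c$ is zero, a contradiction.

There are thus at least two classes. By Lemma~\ref{lem:two}, any two marks in different classes form an exceptional pair. It follows that $q\le4$, that all marks of $N$ lie at one trivalent node $v$, and that they lie on one edge if $q=4$.

Now subtract $\ell_\alpha$ from $c$ and from every $\ell_\beta$. By Lemma~\ref{lem:two}, each $\ell_\beta$ then depends only on the state at $v$. Membership in $\cF_\beta$ also depends only on this state. Redefining $c$ to be zero outside $\bigcup_{\beta\in N}\cF_\beta$ does not change its class, and gives the required representative.
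\end{proof}

We will twice use the following standard fact. If a morphism from a smooth variety to $\cH$ is surjective on tangent spaces at a point, then $\cH$ is smooth at the image point and the image contains a neighborhood of it. To see this, embed $\cH$ locally in a smooth variety with the same tangent space; the morphism to that variety is a submersion.

\begin{theorem}
\label{thm:rigid}
Suppose that $|G|\ge5$, or that $|G|\ge3$ and no leaf of $T$ is attached to a trivalent node. Then $\Tone(X_T)=0$, the Hilbert scheme is smooth at $X_T$, and the $\GL$-orbit of $X_T$ is open in it.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:localize} gives $\Tone(X_T)=0$. So the orbit map $\GL\to\cH$ is surjective on tangent spaces.
\end{proof}

In particular, the Kimura-3 variety of the $m$-claw tree is rigid for $m\ge4$.

\section{Proof that the Component Determines the Tree}
\label{sec:main}
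In this section $T$ is trivalent. Let $\cA$ be the space of functions on $\cF$ of the form $\sum_v a_v$, where $a_v$ depends only on the state at the node $v$.

\subsection{Rigidity of the Quadratic Invariants}
The first lemma is part of the theory of toric fiber products \cite{toricideal,toricfiber}. We include the argument.

\begin{lemma}
\label{lem:swaps}
Every function in $\cA$ respects all quadratic relations. Conversely, let $\cF'$ be $\cF$ or one of the sets $\cF_\alpha$. A function which respects all swaps within $\cF'$ agrees on $\cF'$ with an element of $\cA$.
\end{lemma}
\begin{proof}
Suppose that $[f_1]+[f_2]=[f_1']+[f_2']$. At any node, $f_1'$ agrees with one of $f_1,f_2$ on two of the three edges, and hence on all three. So the two pairs have the same states at that node. This proves the first claim.

For the second it suffices to connect, by swaps within $\cF'$, any two lists of flows in $\cF'$ which have the same multiset of states at each node. Order the nodes so that each one after the first is adjacent to an earlier one. Reorder the lists so that they agree term by term at the first node. Suppose they agree at the first $j$ nodes, and let $e$ join the next node to an earlier one. In the first list, permute the half-flows on the side of $e$ containing the edges at the new node, among flows with the same label on $e$. A suitable permutation makes the lists agree at the new node too. It is a composition of swaps, and swaps preserve $\cF'$.
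\end{proof}

To control deformations of higher order, we must treat homomorphisms on $J$ which need not extend to $I$.

\begin{lemma}
\label{lem:J}
If $w$ vanishes on all inner edges, then every $\varphi\in\Hom_S(J,R)_0$ of weight $w$ is trivial.
\end{lemma}
\begin{proof}
We may assume $w\ne0$. Represent $\varphi$ by a function $c$ as in Lemma~\ref{lem:functions}. It respects every swap for which $y+w$ has a negative entry, and we may change it by any element of $\cA$.

Choose a mark $\alpha$ at which $w$ is smallest. It lies on a pendant edge, whose node we call $v$. By Lemma~\ref{lem:swaps} we may assume $c=0$ on $\cF_\alpha$. Call a mark $\beta$ a \emph{witness} for $f$ if $([f]+w)_\beta<0$. We claim that $c(f)=c(f')$ whenever $f$ and $f'$ carry $\alpha$, have the same state at $v$, and both have a witness.

First suppose they have a common witness $\beta$. We pass from $f$ to $f'$ by changing one branch at $v$ at a time, and $\beta$ remains a witness. So assume that $f=(u,b)$ and $f'=(u,b')$, where $u$ is a half-flow on the near side of an inner edge $e$ at $v$. By Lemma~\ref{lem:extend} there is a half-flow $u'$ on the same side which has the same label on $e$ and avoids $\alpha$ and $\beta$. Consider the swap
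\[[u,b]+[u',b']=[u,b']+[u',b].\]
If $w_\alpha\le-2$, then $(y+w)_\alpha<0$ because $y_\alpha=1$. Otherwise all entries of $w$ are at least $-1$, so $f$ and $f'$ avoid $\beta$, and $(y+w)_\beta<0$. In both cases $c$ respects the swap. The two flows containing $u'$ lie in $\cF_\alpha$, and so $c(f)=c(f')$.

If $w_\alpha\le-2$, then $\alpha$ is a common witness. Otherwise $f$ and $f'$ avoid their respective witnesses $\beta$ and $\beta'$. Their common state at $v$ then avoids both marks, and extends to a flow $f''$ avoiding both. The previous paragraph gives $c(f)=c(f'')=c(f')$. This proves the claim.

Hence there is a function of the state at $v$ which agrees with $c$ on every flow that has a witness. After subtracting it, $c$ is supported on flows with $[f]+w\ge0$.
\end{proof}

\begin{theorem}
\label{thm:quadrics}
There is an open neighborhood of $X_T$ in $\cH$ such that, for every subscheme $Y$ in it, the space of quadrics containing $Y$ is a $\GL$-translate of $I_2$.
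\end{theorem}
\begin{proof}
Let $H$ be the torus with a coordinate $h_{e,a}$ for each mark on an inner edge. It acts by multiplying $x_f$ by $\prod_{e\text{ inner}}h_{e,f(e)}$. A weight $w$ is trivial on $H$ exactly when it vanishes on all inner edges. Let $\cY\subseteq\cH$ be the closed subscheme parametrizing the $H$-invariant subschemes of $\Proj(S/J)$. We show that the action map $\GL\times\cY\to\cH$ is smooth at $(1,X_T)$.

We use the infinitesimal lifting criterion. Let $A\to A'$ be a surjection of local Artinian $\bC$-algebras with one-dimensional kernel $\bC t$. Let $Y'\in\cY(A')$ be a deformation of $X_T$, and let $Y\in\cH(A)$ lift $Y'$. Since $\GL$ is smooth, it is enough to move $Y$ into $\cY(A)$ by changes of coordinates of the form $1+t\xi$.

The lifts of $Y'$ form an affine space under $\Hom_S(I,R)_0$, see \cite[Theorem 6.2]{deformation}. The changes of coordinates $1+t\xi$ act on it as translations by the trivial homomorphisms. The torus $H$ acts on this affine space, and it has a fixed point because it is linearly reductive. By Lemma~\ref{lem:inner}, the difference between $Y$ and this fixed point is the sum of an $H$-invariant homomorphism and a trivial one. After a change of coordinates we may therefore assume that $Y$ is $H$-invariant.

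A form of degree $k$ in $J$ vanishes on $Y'$. By flatness, its restriction to $Y$ lies in $t\,H^0(X_T,\cO(k))$. This defines an $H$-invariant homomorphism $J\to R$ of degree zero. By Lemma~\ref{lem:J} it is induced by a linear derivation $\xi$, which we may take to be $H$-invariant. Then $F-t\xi(F)$ vanishes on $Y$ for every $F\in J$. A second change of coordinates, commuting with $H$, moves $Y$ into $\cY(A)$.

Smooth morphisms are open. So every $Y$ near $X_T$ lies on all the quadrics in some translate of $I_2$. By upper semicontinuity, after shrinking the neighborhood $Y$ lies on at most $\dim I_2$ independent quadrics.
\end{proof}

\subsection{Recovering the Tree}

\begin{lemma}
\label{lem:recover}
Let $T$ and $T'$ be trivalent trees with $m$ leaves. If their spaces of quadratic invariants differ by a linear change of coordinates, then $T$ and $T'$ are isomorphic.
\end{lemma}
\begin{proof}
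For $m\le4$ there is only one tree, so assume $m\ge5$. The ideal $I$ contains no monomial. Hence the diagonal derivation $x_f\mapsto c(f)x_f$ preserves $I_2$ if and only if $c$ respects all quadratic relations. By Lemma~\ref{lem:swaps} this means $c\in\cA$. Thus the identity component $D$ of the group of diagonal matrices preserving $I_2$ is a torus with Lie algebra $\cA$. As $\cA$ separates flows, every matrix commuting with $D$ is diagonal. So $D$ is a maximal torus in the stabilizer of $I_2$.

Maximal tori are conjugate, and we may therefore choose the change of coordinates so that it conjugates $D$ to the corresponding torus for $T'$. It then matches the coordinate lines, which are the weight spaces. This gives a bijection between the flows of $T$ and of $T'$ which identifies the two spaces $\cA$. It remains to recover $T$ from the set $\cF$ and the space $\cA$ of functions on it.

For a state $\sigma$ at a node $v$, let $F_{v,\sigma}$ be the set of flows with that state. It has density $q^{-2}$ in $\cF$. By Lemma~\ref{lem:extend}, for $(v,\sigma)\ne(v',\sigma')$ the density of $F_{v,\sigma}\cap F_{v',\sigma'}$ is
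\begin{equation}
\label{eq:density}
\begin{cases}
0&\text{if }v=v',\\
0\text{ or }q^{-3}&\text{if $v$ and $v'$ are adjacent,}\\
q^{-4}&\text{otherwise.}
\end{cases}
\end{equation}
In particular, none of these sets contains another.

We claim that their indicator functions generate the cone of nonnegative real functions in $\cA$. Let $\sum_va_v\ge0$ with each $a_v$ real. Choose a root node, and treat the other nodes in order of decreasing distance from it. At $v$, with edge $e$ leading toward the root, let $\mu(g)$ be the minimum of $a_v$ over the states with label $g$ on $e$. Subtract $\mu(f(e))$ from $a_v$ and add it to the function at the other end of $e$. At the end, all functions other than the one at the root are nonnegative, and each state at the root extends to a flow on which they all vanish. So the function at the root is nonnegative too, which proves the claim.

The sets $F_{v,\sigma}$ are therefore the supports of the extreme rays of this cone, and are determined by $\cA$. Form a graph on them by joining two sets when their intersection does not have density $q^{-4}$. By \eqref{eq:density}, this graph arises from the tree of nodes and inner edges by replacing each node with a clique and each inner edge with a complete bipartite graph. There are at least three nodes, so distinct nodes have distinct closed neighborhoods in that tree. The cliques are thus the classes of vertices with equal closed neighborhoods. Contracting them recovers the tree of nodes, and adding leaves until every node is trivalent recovers $T$.
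\end{proof}

\begin{theorem}
\label{thm:main}
Let $G$ be a finite abelian group with $|G|\ge3$, and let $T$ and $T'$ be trivalent trees with $m$ leaves. Then $X_T$ and $X_{T'}$ lie on a common irreducible component of the Hilbert scheme if and only if $T$ and $T'$ are isomorphic.
\end{theorem}
\begin{proof}
Isomorphic trees give varieties which differ by a permutation of coordinates. The connected group $\GL$ preserves each irreducible component of $\cH$, so these varieties lie on the same components.

Conversely, if the varieties lie on a common irreducible component, then the two neighborhoods given by Theorem~\ref{thm:quadrics} meet. So the two spaces of quadratic invariants differ by a change of coordinates, and Lemma~\ref{lem:recover} applies.
\end{proof}

Equivalently, no flat family of subschemes of projective space over an irreducible base contains the varieties of two trivalent trees of different shapes.

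\section{The Kimura-3 Model and Moduli of Vector Bundles}
\label{sec:kimura}
From now on $G=\bZ_2\times\bZ_2$, and $\chi$ runs over the three nontrivial characters $G\to\{\pm1\}$.

\subsection{The Tripled Tree}
We say that a triple of nonnegative integers has \emph{level $k$} if
\begin{equation}
\label{eq:level}
a_1+a_2+a_3\text{ is even},\qquad |a_1-a_2|\le a_3\le a_1+a_2,\qquad a_1+a_2+a_3\le2k.
\end{equation}
For a trivalent graph $\Gamma$, let $\Sigma(\Gamma)$ be the monoid of pairs $(k,a)\in\bN\times\bN^{E(\Gamma)}$ such that the triple of weights at each vertex has level $k$. It is graded by $k$. This is Buczy\'nska's binary model on $\Gamma$ \cite{graphs}, and it appeared earlier in the work of Jeffrey and Weitsman \cite{jw}.

\begin{definition}
The \emph{tripled tree} $\Gamma(T)$ consists of three copies of $T$, indexed by the characters $\chi$, in which the three copies of each leaf are identified.
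\end{definition}

If $T$ is trivalent, then $\Gamma(T)$ is a trivalent graph with $6m-9$ edges and $4m-6$ vertices, so its first Betti number is $2m-2$. The tripled tripod is $K_{3,3}$.

We use the change of coordinates from \cite{mrv}. For $y\in M$ of degree $k$, put $\pi(y)=(k,a)$, where $a_{e,\chi}=\sum_{\chi(g)=-1}y_{e,g}$. If $a_1,a_2,a_3$ are the weights on the three copies of $e$, then the four entries of $y$ on $e$ are
\[k-\frac{a_1+a_2+a_3}2,\qquad \frac{a_2+a_3-a_1}2,\qquad\frac{a_1+a_3-a_2}2,\qquad\frac{a_1+a_2-a_3}2.\]
So $\pi$ is injective, and these entries are nonnegative integers exactly when the triple has level $k$.

We need two known facts about the tripod. By the main theorem of \cite{mrv} for $m=3$, the cone $\pi(\bR_{\ge0}Q)$ is defined by the inequalities in \eqref{eq:level} at the six vertices of $K_{3,3}$. The tripod is also normal, meaning that $Q=M\cap\bR_{\ge0}Q$ \cite{michalek,vodicka}.

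\begin{proposition}
\label{prop:triple}
Let $T$ be trivalent. Then $\pi(Q)$ consists of those $(k,a)\in\Sigma(\Gamma(T))$ for which the triple of weights on the copies of each inner edge has level $k$. The monoids $\pi(Q)$ and $\Sigma(\Gamma(T))$ have the same elements of degree one and generate the same group. For the tripod they are equal.
\end{proposition}
\begin{proof}
An element of degree one in $\Sigma(\Gamma(T))$ is the indicator of a subgraph with even degrees. This is a triple of $\bZ_2$-flows on $T$ whose sum is zero on the pendant edges, and hence everywhere. Such triples are exactly the $G$-flows.

For an edge $e$, choose two paths between leaves of $T$ whose only common edge is $e$. Let $\chi,\chi',\chi''$ be the three characters. The copies $\chi,\chi'$ of the first path form a cycle $C_1$, and the copies $\chi,\chi''$ of the second form a cycle $C_2$. These share only the edge $(e,\chi)$. Thus $\mathbf 1_{C_1}+\mathbf 1_{C_2}-\mathbf 1_{C_1\triangle C_2}-\mathbf 1_\emptyset$ is twice the unit vector of that edge, in degree zero. The weights of any element of $\Sigma(\Gamma(T))$ are congruent modulo two to those of an element of degree one. It follows that $\Sigma(\Gamma(T))\subseteq\pi(M)$.

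For the tripod, the two facts quoted above now give $\Sigma(K_{3,3})=\pi(Q)$. In general, every element of $\pi(Q)$ satisfies the stated conditions. Conversely, if $(k,a)$ satisfies them, then the tripod case gives a multiset of $k$ states at each node. The multisets at the two ends of an inner edge have the same labels on that edge, so they can be matched to form $k$ flows.
\end{proof}

Let $\SU_C(2)$ be the moduli space of semistable rank two bundles with trivial determinant on a smooth projective curve $C$, and let $L$ be its determinant line bundle. We use the following theorem; related degenerations were studied by Abe \cite{abe}.

\begin{theorem}[Manon \cite{manon2}; see {\cite[Theorem 1.2]{manon1}} and its proof]
\label{thm:manon}
For $g\ge2$ there is a sheaf of graded algebras on the moduli stack $\overline{\mathcal M}_g$, locally free of finite rank in each degree, with the following properties. Its fiber at a smooth curve $C$ is $\bigoplus_kH^0(\SU_C(2),L^k)$. If $\Gamma$ is a connected trivalent graph with first Betti number $g$, then its fiber at the stable curve with dual graph $\Gamma$ has a filtration whose associated graded algebra is $\bC[\Sigma(\Gamma)]$.
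\end{theorem}

\begin{corollary}
\label{cor:nni}
For a trivalent tree $T$ with $m$ leaves, let $\widehat X_T=\Proj\bC[\Sigma(\Gamma(T))]$. The elements of degree one map $\widehat X_T$ birationally onto the Kimura-3 variety $X_T$. Whatever the shape of $T$, the variety $\widehat X_T$ is a flat degeneration of the moduli spaces $\SU_C(2)$ of genus $2m-2$.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:triple} with Theorem~\ref{thm:manon}.
\end{proof}

A nearest neighbor interchange thus replaces $\widehat X_T$ by another degeneration of the same moduli spaces. The polytope of $X_T$ is cut from that of $\widehat X_T$ by four inequalities for each inner edge. By Theorem~\ref{thm:main}, once these cuts are made, trees of different shapes no longer share a component.

\subsection{Deformations of the Tripod}
Call a weight \emph{balanced} if it is supported on one pendant edge and its four entries there are $1,1,-1,-1$ in some order. Each pendant edge has six balanced weights.

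\begin{lemma}
\label{lem:eighteen}
For the tripod, $\Tone_w=0$ unless $w$ is balanced, in which case $\dim\Tone_w\le1$.
\end{lemma}
\begin{proof}
Let the edges be $e_1,e_2,e_3$. By Proposition~\ref{prop:localize} we may assume that $w$ is supported on $e_1$ and has entries at least $-1$. By \eqref{eq:lattice}, $\sum_gw_{e_1,g}\,g=0$. So either $w$ is balanced or its entries are $3,-1,-1,-1$.

Let $\alpha=(e_1,a)$ and $\beta=(e_1,b)$ be distinct marks in $N$, and let $\chi$ be the character with $\chi(a)=\chi(b)$. Suppose that $\ell\in\cL$ vanishes on $\cF_\alpha\cap\cF_\beta$. In the proof of Lemma~\ref{lem:two}, the case $G_2=G$ shows that $\Theta_1$ is constant on the allowed labels and that $\Theta_2$ and $\Theta_3$ factor through $\chi$. On allowed flows $\chi(f(e_3))=-\chi(a)\chi(f(e_2))$. Hence $\ell$ is a combination of $p_\alpha$, $p_\beta$ and
\[\kappa_{\alpha\beta}(f)=\chi(f(e_2))+\chi(a)\chi(f(e_3))=\chi(f(e_2))\big(1+\chi(a)\chi(f(e_1))\big).\]

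If $N=\{\alpha,\beta\}$, then by Proposition~\ref{prop:localize} a class is zero as soon as the coefficient of $\kappa_{\alpha\beta}$ in $\ell_\alpha-\ell_\beta$ is zero. So $\dim\Tone_w\le1$.

If $N=\{\alpha,\beta,\gamma\}$, then the three functions $\kappa$ involve three different nontrivial characters of $f(e_2)$. They are therefore linearly independent modulo functions of $f(e_1)$. The differences $\ell_\alpha-\ell_\beta$, $\ell_\beta-\ell_\gamma$ and $\ell_\gamma-\ell_\alpha$ sum to zero, so no $\kappa$ occurs in any of them. By Proposition~\ref{prop:localize}, $\Tone_w=0$.
\end{proof}

\begin{theorem}
\label{thm:tripod}
The Kimura-3 variety $X\subset\bP^{15}$ of the tripod is a smooth point of the Hilbert scheme. The irreducible component through it has dimension $264$, and its general member is $\SU_C(2)$, embedded by $L$, for a curve $C$ of genus four. Each of the $18$ balanced weights has $\dim\Tone_w=1$.
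\end{theorem}
\begin{proof}
A torus of dimension nine in $\mathrm{PGL}_{16}$ preserves $X$. By Lemma~\ref{lem:eighteen}, the tangent space to $\cH$ at $X$ has dimension at most $(255-9)+18=264$.

Let $R_0$ be the fiber of the sheaf in Theorem~\ref{thm:manon} at the stable curve $C_0$ with dual graph $K_{3,3}$. By Proposition~\ref{prop:triple}, its associated graded algebra is $\bC[Q]$, which is generated by sixteen elements of degree one. Hence so is $R_0$. The Rees algebra of the filtration exhibits $X$ as a flat limit of translates of $Y_0=\Proj R_0\subset\bP^{15}$.

Let $U$ be an irreducible \'etale chart of $\overline{\mathcal M}_4$ at $C_0$; it has dimension nine. By Nakayama's lemma in each degree, the algebra is generated in degree one over the local ring of $U$ at $C_0$. After shrinking $U$, we obtain a morphism $U\to\cH$ which sends $C_0$ to $Y_0$ and a general curve $C$ to $\SU_C(2)\subset\bP^{15}$.

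For curves of genus at least three, Kouvidakis and Pantev proved that $\SU_C(2)$ has a finite automorphism group and determines $C$ up to isomorphism \cite{kp}. So the map $\mathrm{PGL}_{16}\times U\to\cH$ is generically finite onto its image. The closure of the image is irreducible of dimension $255+9=264$, and it contains $X$. Comparison with the bound on the tangent space proves all the claims.
\end{proof}

\subsection{Deformations of an Arbitrary Tree}
The variety $X_T$ is the toric fiber product of the varieties $X_v$ of the claw trees at its nodes \cite{toricfiber}. We form this product in families, as Buczy\'nska and Wi\'sniewski did in the binary case \cite{binary}.

Let $H_v$ be the torus acting on $X_v$ through the marks on those edges at $v$ which are inner in $T$. If $v$ is trivalent, let $B_v$ be a small neighborhood of $X_v$ in the fixed locus of $H_v$ on the Hilbert scheme of $\bP^{15}$. By Theorem~\ref{thm:tripod} we may take $B_v$ smooth, and its tangent space at $X_v$ consists of the $H_v$-invariant tangent vectors. If $v$ is not trivalent, let $B_v$ be the single point $X_v$. Put $B=\prod_vB_v$.

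For large $k$, the degree $k$ part of the coordinate ring of the family over $B_v$ is locally free. It splits into $H_v$-weight spaces $R_{v,k,\mu}$, where $\mu$ records a multiset of $k$ labels on each inner edge at $v$. Set
\[R_k=\bigoplus_\mu\ \bigotimes_vR_{v,k,\mu|_v},\]
where $\mu$ now assigns such a multiset to every inner edge of $T$. This sheaf is locally free on $B$. The substitution $x_f\mapsto\bigotimes_vx_{f|_v}$ maps $S_k\otimes\cO_B$ onto $R_k$, because multisets of states with matching labels can be assembled into flows. These maps are compatible with multiplication, so their kernels define a flat family over $B$ with central fiber $X_T$. We call its members \emph{glued deformations}.

\begin{theorem}
\label{thm:kimura}
For every tree $T$, the Kimura-3 variety $X_T$ is a smooth point of the Hilbert scheme, and every subscheme in a neighborhood of it is a glued deformation up to a change of coordinates. The dimension of $\Tone(X_T)$ is six times the number of leaves attached to trivalent nodes. In particular it is $6m$ if $T$ is trivalent.
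\end{theorem}
\begin{proof}
We first compute the differential of $B\to\cH$. By \eqref{eq:phi}, the first-order deformation with weight $w$ and function $c$ is defined in large degrees by the kernel of the substitution
\[x_f\longmapsto z^{[f]}\big(1-t\,c(f)z^w\big)\in\bC[M][t]/(t^2).\]
Take a tangent vector to $B_v$ with weight $w$ and function $c_v$. Then $w$ vanishes on the inner edges of $T$, and we extend it by zero. The ideal of the glued deformation lies in the kernel of the substitution for $T$ with $c(f)=c_v(f|_v)$. Both ideals agree with $I$ modulo $t$ in large degrees, and an element $tF$ of the kernel has $F\in I$, so they are equal in large degrees. Thus the differential sends $c_v$ to the function $f\mapsto c_v(f|_v)$.

By Proposition~\ref{prop:localize}, any nonzero class in $\Tone_w$ is represented by a function of the form $c(f)=c_v(f|_v)$, where $v$ is trivalent and $w$ is supported on a pendant edge at $v$. We check that $c_v$ is admissible for the tripod at $v$. For each mark on an edge at $v$, fix a half-flow on the far side which carries it. These choices extend each state at $v$ to a flow, and each relation of the tripod to a relation of $T$. If $c_v$ does not respect a relation, then the multidegree $y$ of its extension has $y+w\in Q'$. The restriction of $y+w$ to the edges at $v$ lies in the lattice and in the cone of the tripod, and so in its monoid by normality. Hence $c_v$ is admissible, and it defines a tangent vector to $B_v$.

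It follows that $\GL\times B\to\cH$ is surjective on tangent spaces at the central point. Its source is smooth, and this proves the first sentence of the theorem.

By Theorem~\ref{thm:tripod} and Lemma~\ref{lem:eighteen}, the classes $c_v$ span one line in $\Tone(X_v)$ for each balanced weight on a pendant edge of $T$ at $v$, and nothing more. A trivial $c_v$ gives a trivial $c$. Conversely, if $w$ is balanced then no flow has $[f]+w\ge0$, so a trivial $c$ lies in $\cL$. Restricting $c$ to the fixed extensions of the states then shows that $c_v$ lies in the space $\cL$ of the tripod. So each leaf attached to a trivalent node contributes exactly six dimensions.
\end{proof}

The proof of smoothness uses only that the tripod is normal and is a smooth point of its Hilbert scheme. It therefore applies also to $G=\bZ_3$, where the tripod is a normal complete intersection of two cubics \cite{toricideal,michalek}.

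\section{Conclusion}
\label{sec:conclusion}
Group-based models fall into three classes. For $|G|=2$, the varieties of all trivalent trees with $m$ leaves share an irreducible component of the Hilbert scheme \cite{sturmfelsxu}. For $|G|\in\{3,4\}$, deformations arise only at trivalent nodes next to leaves, and they cannot change the shape of a trivalent tree. For $|G|\ge5$ the varieties are rigid.

Theorem~\ref{thm:main} concerns irreducible components. Two subschemes lie on the same \emph{connected} component exactly when they have the same Hilbert polynomial \cite{connected}, and our methods do not decide when this happens.

\begin{op}
For $|G|\ge3$, can two non-isomorphic trivalent trees have the same Hilbert polynomial?
\end{op}

We have shown that $X_T$ is a smooth point of the Hilbert scheme for every tree and every group of order at least three other than $\bZ_4$. The $\bZ_4$ tripod is normal \cite{michalek}, so the proof of Theorem~\ref{thm:kimura} reduces the remaining case to one variety.

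\begin{op}
Is the $\bZ_4$ variety of the tripod unobstructed? If so, does its general deformation have a modular interpretation?
\end{op}

Finally, the Jukes--Cantor and Kimura-2 models are obtained from the Kimura-3 model by identifying parameters, and they fall outside our arguments.

\begin{op}
Does Theorem~\ref{thm:main} hold for the Jukes--Cantor, Kimura-2 and general Markov models?
\end{op}

\end{document}
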